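\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Penalization and radial graphs in hyperbolic space]
{Penalization and the regularity of radial graphs of constant mean
curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva and Spruck that bounded
$BV$ minimizers of the energy of radial graphs in hyperbolic space are
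smooth in every dimension. The minimizer is compared with solutions of a
penalized equation on the whole sphere, so that neither parametric
regularity theory nor any boundary estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of radial graphs in hyperbolic space
which minimize area plus a multiple of volume.

We regard $\h^{n+1}$ as the half-space $\{x_{n+1}>0\}\subset\R^{n+1}$ with
the metric $x_{n+1}^{-2}|dx|^2$. A function $v$ on an open subset $\Omega$
of the upper hemisphere $\s^n_+$ determines the radial graph
\[
X=e^{v(z)}z,\qquad z\in\Omega .
\]
Write $y=z_{n+1}$. The graph has constant mean curvature $H$ for the
outward normal exactly when
\begin{equation}\label{cmc}
\dv\left(\frac{y^{-n}\nabla v}{\sqrt{1+|\nabla v|^2}}\right)
=nHy^{-(n+1)}\quad\text{in }\Omega .
\end{equation}
This is the Euler--Lagrange equation of the energy
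\[
\cI_\Omega(v)=\int_\Omega y^{-n}\sqrt{1+|\nabla v|^2}
+nH\int_\Omega v\,y^{-(n+1)}\,dz ,
\]
whose meaning for $BV$ functions is recalled in Section 2. We call
$v\in BV(\Omega)$ a \emph{local minimizer} if $\cI_U(v)\le\cI_U(w)$
whenever $U\Subset\Omega$ is open, $w\in BV(U)$, and $w-v$ has compact
support in $U$.

Our aim is a simple proof of the main regularity theorem of De Silva and
Spruck \cite[Theorem 1.3]{DS}, which contains their low dimensional result
\cite[Theorem 1.1]{DS}. Their standing assumption $|H|<1$ is not needed
for it.

\begin{thm}\label{main}
Let $n\ge1$ and $H\in\R$. Every local minimizer
$v\in BV(\Omega)\cap L^\infty(\Omega)$ of $\cI_\Omega(\cdot)$ agrees almost
everywhere with a $C^\infty(\Omega)$ solution of \eqref{cmc}.
\end{thm}

The proof in \cite{DS} shows by rearrangement that the subgraph of $v$
minimizes a parametric functional, and invokes geometric measure theory to
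bound its singular set. It then solves the Dirichlet problem on small
balls, and removes the singular set by means of an interior gradient bound,
traces and a uniqueness theorem. This is the scheme of
\cite[Chapter 14]{G}, and it remains in use for related functionals
\cite{Z,CLL}.

Closer to our argument are the nonparametric methods known in Euclidean
space, for which we refer to Temam \cite{T}, Gerhardt \cite{Ge} and
Giaquinta, Modica and Sou\v cek \cite{GMS}. They avoid the singular set by
constructing one smooth minimizer and comparing the others with it through
convexity or duality. If the smooth minimizer is obtained from classical
Dirichlet problems, one needs boundary barriers and gradient, H\"older and
Schauder estimates up to the boundary, in addition to the interior gradient
bound. If it is obtained by elliptic regularization, one needs a more
delicate gradient bound, uniform in the regularization.

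We need neither. Given a small ball $B$, we leave the equation unchanged in
$B$, extend it to all of $\s^n$, and add outside $B$ a large term of order
zero which pulls the solution toward $v$. The sphere has no boundary, so
the ordinary interior gradient bound yields both the existence of these
solutions and their convergence in $B$. Inserting their normals in the
supremum which defines the area of $v$, we find that the limit differs from
$v$ in $B$ by a constant. No traces, no approximation in area and no
existence theory in $BV$ are used. Beyond the definition of the energy, the
proof relies only on two textbook facts about uniformly elliptic equations,
stated in Section 2.

The individual devices are borrowed. The gradient bound, which we prove in
full, is obtained by the method of Korevaar \cite{K}; versions for curved
spaces appear in \cite{Sp,DS,DLR}. Exterior penalties are familiar from
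numerical analysis (see for example \cite{ABF}). Schoen and Yau \cite{SY}
added a monotone term of order zero to make an equation of mean curvature
type solvable, and the recovery of the gradient from the dual problem is
Temam's idea \cite{T}. Our contribution is to combine them on a closed
manifold, which to our knowledge has not been done for this purpose.

The Dirichlet problem thus plays no part in the proof of
Theorem \ref{main}. It can instead be solved afterwards by the same
construction, directly for continuous data. Let $h$ denote the hyperbolic
mean curvature, for the inner normal, of the cone over $\partial\Omega$.

\begin{thm}\label{dirichlet}
Let $|H|<1$. Suppose either that $\Omega\Subset\s^n_+$ is a $C^2$ domain
with $h>|H|$ on $\partial\Omega$, or that $\Omega=\s^n_+$. Then for each
$\varphi\in C(\partial\Omega)$ equation \eqref{cmc} has exactly one
solution in $C^\infty(\Omega)\cap C(\ov\Omega)$ with boundary values
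$\varphi$.
\end{thm}

The first case is \cite[Theorem 1.2]{DS}. The second is the solution of the
asymptotic problem due to Guan and Spruck \cite{GS}, recovered in
\cite[Theorem 1.4]{DS}; here we assert uniqueness only among radial graphs.

Section 2 fixes the notation and writes the energy in dual form. Section 3
contains the gradient bound and the solution of the penalized equation.
Theorem \ref{main} is proved in Section 4, and Theorem \ref{dirichlet} in
Section 5.

\section{The energy functional on the whole sphere}

\subsection{Notation}
Gradients, divergences and balls are those of the round sphere. Let $a>0$
and $f$ be smooth functions on $\s^n$, and put
\[
d\mu=a\,dz,\qquad \dv_a\xi=a^{-1}\dv(a\xi).
\]
For a $C^2$ function $u$ we write
\[
W=\sqrt{1+|\nabla u|^2},\qquad T=Tu=\frac{\nabla u}{W},\qquad
G=I-T\otimes T,\qquad Qu=\dv_a Tu .
\]
On an open set where $a=y^{-n}$ and $f=nH/y$, equation \eqref{cmc} reads
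$Qv=f$. We have $W^{-2}I\le G\le I$ and
\begin{equation}\label{basic}
WG\nabla u=T,\qquad \nabla W=(\nabla^2u)T,\qquad
\nabla T=W^{-1}G\,\nabla^2u .
\end{equation}
In particular
$Qu=W^{-1}\bigl(\tr(G\nabla^2u)+\nabla\log a\cdot\nabla u\bigr)$, and
therefore
\begin{equation}\label{touch}
Qu\le Qw\quad\text{at an interior maximum point of }u-w .
\end{equation}

\subsection{The dual form of the energy}
For $w\in BV(U)$, the symbol $\sqrt{1+|\nabla w|^2}$ stands for the total
variation of the vector measure $(\nabla w,dz)$. Thus
\[
\int_U a\sqrt{1+|\nabla w|^2}=\sup\int_U(\xi_0-w\dv_a\xi)\,d\mu ,
\]
where the vector field $\xi$ and the function $\xi_0$ are of class $C^1$,
have compact support in $U$, and satisfy $|\xi|^2+\xi_0^2\le1$. For
$a=y^{-n}$ this is the definition used in \cite{DS}.

When $U=\s^n$ there is no condition on the supports, and it suffices to
take $|\xi|<1$ and $\xi_0=\sqrt{1-|\xi|^2}$. Hence
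\begin{equation}\label{dual}
\cE(w):=\int_{\s^n}a\sqrt{1+|\nabla w|^2}+\int_{\s^n}fw\,d\mu
=\sup_{\xi\in C^1,\ |\xi|<1}J(w,\xi),
\end{equation}
where
\[
J(w,\xi)=\int_{\s^n}\Bigl(\sqrt{1-|\xi|^2}+w\,(f-\dv_a\xi)\Bigr)d\mu .
\]
The supremum defines $\cE(w)$ for every $w\in L^2(\s^n)$, and it is finite
exactly when $w\in BV(\s^n)$. As a supremum of continuous affine
functionals, $\cE$ is weakly lower semicontinuous on $L^2(\s^n)$. For
smooth $u$, the identity $W=\sqrt{1-|T|^2}+T\cdot\nabla u$ and an
integration by parts give
\begin{equation}\label{attained}
\cE(u)=J(u,Tu).
\end{equation}

\subsection{Two facts from elliptic theory}
Fix $\alpha\in(0,1)$, and let $c$ and $q$ be smooth functions on $\s^n$.

\begin{itemize}
\item[(A)] A $C^2$ solution of $Qu=cu+q$ in an open set $D\subset\s^n$ is
smooth. Its $C^{2,\alpha}$ norm on $D'\Subset D$ is bounded in terms of
$\sup_D(|u|+|\nabla u|)$, the $C^1$ norms of $c$ and $q$, and
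$n,\alpha,a,D',D$.

\smallskip

\item[(B)] If $A$ is a smooth field of positive definite symmetric
endomorphisms, $c\ge0$ and $c\not\equiv0$, then
$\phi\mapsto\dv_a(A\nabla\phi)-c\phi$ is an isomorphism from
$C^{2,\alpha}(\s^n)$ onto $C^\alpha(\s^n)$.
\end{itemize}

Fact (A) is the interior De Giorgi--Nash estimate for the gradient,
followed by interior Schauder theory
\cite[Theorems 13.1, 6.2 and 6.17]{GT}. Fact (B) is the Lax--Milgram
theorem together with interior Schauder regularity.

\section{The interior gradient bound and the penalized equation}

The goal of this section is the following result.

\begin{thm}\label{penalty}
Let $D$ be an open set with $\ov D\ne\s^n$, and let $\chi\ge0$ be a smooth
function on $\s^n$ whose zero set is $\ov D$. Assume that some
$\psi\in C^\infty(\s^n)$ satisfies
\begin{equation}\label{super}
Q\psi<-|f|\quad\text{on }\ov D .
\end{equation}
Let $g_k\in C^\infty(\s^n)$ be bounded in $L^\infty$ independently of $k$.
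Then for all large $k$ the equation
\begin{equation}\label{pen}
Qu_k=f+k\chi\,(u_k-g_k)\quad\text{on }\s^n
\end{equation}
has a smooth solution. The $u_k$ are uniformly bounded on $\s^n$, and a
subsequence converges in $C^2_{\rm loc}(D)$ to a smooth solution of $Qu=f$.
\end{thm}

\subsection{The interior gradient bound}
Only a one-sided bound on the derivative of $Qu$ is assumed below. This is
what allows us to apply the estimate to \eqref{pen}.

\begin{prop}\label{gradient}
Let $u$ be smooth on a closed ball $\ov B_\rho(P)$ with $\rho\le1$, and set
$F=Qu$. If
\[
|u|\le M,\qquad |F|\le M,\qquad T\cdot\nabla F\ge-M
\]
on this ball, then $|\nabla u(P)|$ is bounded in terms of $n,a,M,\rho$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $n,a,M,\rho$. Consider the elliptic operator
\begin{equation}\label{L}
\cL\phi:=W^{-1}\dv_a(WG\nabla\phi)
=\tr(G\nabla^2\phi)+(\nabla\log a-FT)\cdot\nabla\phi .
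\end{equation}
To check the second expression, take the divergence of
$WG\nabla\phi=W\nabla\phi-(\nabla u\cdot\nabla\phi)T$; the terms
$\nabla W\cdot\nabla\phi$ and $\nabla^2u(T,\nabla\phi)$ cancel by
\eqref{basic}.

Commuting two derivatives in $\nabla_j(T^i\nabla_iT^j)$ gives
\[
\dv_a(\nabla_TT)=T\cdot\nabla F+\tr\bigl((\nabla T)^2\bigr)
+(\Ric-\nabla^2\log a)(T,T).
\]
The right side is at least $-C$, since $|T|<1$ and, by \eqref{basic},
\[
\tr\bigl((\nabla T)^2\bigr)=W^{-2}\,|G^{1/2}\,\nabla^2u\;G^{1/2}|^2\ge0 .
\]
Again by \eqref{basic}, $\nabla_TT=W^{-1}G\nabla W=-WG\nabla(1/W)$ and
$WG\nabla u=T$. The first expression in \eqref{L} therefore yields
\begin{equation}\label{jacobi}
\cL\Bigl(\frac1W\Bigr)\le\frac CW,\qquad \cL u=\frac FW .
\end{equation}

Now let $\Lambda=(2M+2)/(1-\cos\rho)$ and, for $K>0$ to be chosen, define
\[
\phi(z)=u(z)-u(P)+1-\Lambda(1-z\cdot P),\qquad \eta=e^{K\phi}-1 .
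\]
Then $\phi(P)=1$, $\phi\le 2M+1$, and $\phi<0$ on $\partial B_\rho(P)$.
Moreover $|\cL\phi|\le C$, by \eqref{jacobi} for $u$ and by the second
expression in \eqref{L} for $z\cdot P$.

The function $\eta W$ has a positive maximum $N$ at an interior point
$z_0$. Thus $\eta-N/W\le0$, with equality at $z_0$. At this point
\[
e^{K\phi}\bigl(K^2\,G\nabla\phi\cdot\nabla\phi+K\cL\phi\bigr)
=\cL\eta\le N\cL\Bigl(\frac1W\Bigr)\le\frac{CN}W=C\eta\le Ce^{K\phi}.
\]
Since $G\ge W^{-2}I$, we get $W^{-2}|\nabla\phi|^2\le C(K^{-1}+K^{-2})$ at
$z_0$. Fix $K$ so large that the right side is at most $1/4$. Then at $z_0$
\[
W\le1+|\nabla u|\le1+\Lambda+|\nabla\phi|\le1+\Lambda+\tfrac12W ,
\]
that is, $W(z_0)\le2(1+\Lambda)$. Consequently
\[
(e^K-1)\,W(P)\le N\le 2(1+\Lambda)\,e^{K(2M+1)} .\qedhere
\]
\end{proof}

\subsection{Solution of the penalized equation}

\begin{proof}[Proof of Theorem \ref{penalty}]
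Adding a constant, we may assume $\psi\ge1$. By \eqref{super}, $\chi$ is
positive on the compact set $\{Q\psi+|f|\ge0\}$. Hence for all large $k$
\begin{equation}\label{large}
Q\psi+|f|<k\chi\quad\text{on }\s^n .
\end{equation}
Fix such a $k$. For $t\in[0,1]$, consider smooth solutions of
\begin{equation}\label{path}
Qu=tf+k\chi\,(u-tg_k)\quad\text{on }\s^n .
\end{equation}

Suppose that the maximum of $u-\psi$ exceeds $\sup|g_k|$. At a maximum
point $u-tg_k\ge1$, so \eqref{touch} gives $Q\psi\ge Qu\ge-|f|+k\chi$,
contrary to \eqref{large}. Since $Q(-u)=-Qu$, the same reasoning applies to
$-u$. Thus
\begin{equation}\label{height}
|u|\le\sup|g_k|+\sup\psi .
\end{equation}
It follows that the right side $F$ of \eqref{path} is bounded, and that
\[
T\cdot\nabla F=k\chi\frac{|\nabla u|^2}{W}
+T\cdot\bigl(ku\nabla\chi+t\nabla(f-k\chi g_k)\bigr)
\]
is bounded below, by constants which depend on $k$ but not on $t$ or $u$.
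Proposition \ref{gradient}, applied at every point of $\s^n$, and (A) now
bound $u$ in $C^{2,\alpha}(\s^n)$ uniformly in $t$.

The set of $t\in[0,1]$ for which \eqref{path} has a smooth solution is
therefore closed. It contains $0$, with $u=0$. It is open by the implicit
function theorem and (A), because the linearized operator
$\phi\mapsto\dv_a(W^{-1}G\nabla\phi)-k\chi\phi$ is invertible by (B). Hence
it contains $1$, and this gives $u_k$.

The bound \eqref{height} is uniform in $k$, and in $D$ the equation is
simply $Qu_k=f$. So Proposition \ref{gradient} and (A) bound $u_k$ in
$C^{2,\alpha}$ on compact subsets of $D$, uniformly in $k$. A subsequence
converges in $C^2_{\rm loc}(D)$ to a solution, which is smooth by (A).
\end{proof}

\section{Regularity in all dimensions}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $P\in\Omega$ and an open set $U$ with $P\in U\Subset\Omega$. Choose $a$
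and $f$ equal to $y^{-n}$ and $nH/y$ on $U$. Multiply $v$ by a function in
$C_0^\infty(\Omega)$ equal to $1$ on $U$, and extend the product by zero.
We obtain a bounded function in $BV(\s^n)$, which we still call $v$.

The function $\psi(z)=\lambda\,z\cdot P$ has $\nabla\psi(P)=0$, so
$Q\psi(P)=\Delta\psi(P)=-n\lambda$. Taking $n\lambda>|f(P)|$, we see that
\eqref{super} holds for a small ball $D=B\Subset U$ centered at $P$. A
change of $v$ within $\ov B$ changes $\cE$ and $\cI_U$ by the same amount.
Hence
\begin{equation}\label{min}
\cE(v)\le\cE(w)\quad\text{if } w\in BV(\s^n)
\text{ and } w=v \text{ a.e. outside }\ov B .
\end{equation}

Choose uniformly bounded smooth functions $g_k$ with
$\|g_k-v\|_{L^1(\s^n)}\le k^{-2}$. Let $u_k$ be the solutions given by
Theorem \ref{penalty}, and write $T_k=Tu_k$. Along a subsequence, $u_k$
converges weakly in $L^2(\s^n)$ and in $C^2_{\rm loc}(B)$ to a bounded
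function $u$, which is a smooth solution of \eqref{cmc} in $B$. It suffices
to show that $v-u$ is constant in $B$.

\smallskip

\noindent\textbf{Claim}: $J(v,T_k)\to\cE(v)$.

\smallskip

Indeed, by \eqref{attained}, \eqref{pen} and the choice of $g_k$,
\begin{align*}
J(v,T_k)&=\cE(u_k)+\int_{\s^n}(v-u_k)(f-Qu_k)\,d\mu\\
&=\cE(u_k)+k\int_{\s^n}\chi\,(u_k-v)(u_k-g_k)\,d\mu\\
&=\cE(u_k)+k\int_{\s^n}\chi\,(u_k-v)^2\,d\mu+O(1/k).
\end{align*}
The left side is at most $\cE(v)$ by \eqref{dual}, and
$\cE(u_k)\ge\int fu_k\,d\mu$ is bounded below. Hence
$\int\chi(u_k-v)^2d\mu\to0$, and so $u=v$ a.e. outside $\ov B$. The same
identity and lower semicontinuity give
\[
\cE(u)\le\liminf\cE(u_k)\le\liminf J(v,T_k)\le\limsup J(v,T_k)\le\cE(v).
\]
In particular $u\in BV(\s^n)$. Then $\cE(v)\le\cE(u)$ by \eqref{min}, and
the claim follows.

\smallskip

Let $\xi$ be a $C^1$ vector field with compact support in $B$. On this
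support $T_k\to Tu$ uniformly and $|Tu|<1$. So for small $|s|$ and all
large $k$ we have $|T_k+s\xi|<1$ on $\s^n$. By \eqref{dual} and the claim,
\[
J(v,T_k+s\xi)-J(v,T_k)\le\cE(v)-J(v,T_k)\longrightarrow0 .
\]
The left side is an integral over the support of $\xi$. Passing to the
limit in it, we obtain
\[
\int_B\Bigl(\sqrt{1-|Tu+s\xi|^2}-\sqrt{1-|Tu|^2}-s\,v\dv_a\xi\Bigr)d\mu\le0
\]
for all small $s$ of either sign. Equality holds at $s=0$, so the
derivative in $s$ vanishes there. As $Tu/\sqrt{1-|Tu|^2}=\nabla u$, this
says that
\[
0=\int_B\bigl(\nabla u\cdot\xi+v\dv_a\xi\bigr)\,d\mu
=\int_B(v-u)\dv(a\xi)\,dz .
\]
Since $\xi$ is arbitrary, $v-u$ is almost everywhere equal to a constant in
$B$.
\end{proof}

\begin{rem}
We never show that this constant is zero, nor that $u$ takes prescribed
values on $\partial B$. This is why the gradients of the $u_k$ need not be
controlled near $\partial B$ uniformly in $k$.
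\end{rem}

\section{The Dirichlet problem with continuous boundary data}

We now turn to Theorem \ref{dirichlet}, and assume its hypotheses. Extend
$\varphi$ continuously to $\s^n$. Let $d$ be the signed distance to
$\partial\Omega$, positive in $\Omega$; it is of class $C^2$ near
$\partial\Omega$. For a vector field $\xi$ put
\[
m(\xi)=\frac yn\dv\xi-\nabla y\cdot\xi .
\]
Equation \eqref{cmc} reads $m(Tv)=H$. Convergence of $\xi$ in $C^1$ implies
uniform convergence of $m(\xi)$, even up to the equator.

A hypersurface with Euclidean unit normal $\nu$ and Euclidean mean
curvature $H_E$ has hyperbolic mean curvature $x_{n+1}H_E+\nu_{n+1}$. For
the cone over $\partial\Omega$, at points of $\partial\Omega$, we have
$\nu=\nabla d$ and $H_E=-\Delta d/n$. So $m(\nabla d)=-h$ on
$\partial\Omega$ if $\Omega\Subset\s^n_+$, while $m(\nabla d)=-1$ on
$\partial\Omega$ if $\Omega=\s^n_+$. In both cases we can fix $r>0$ such
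that $d$ is $C^2$ and
\begin{equation}\label{collar}
m(\nabla d)<-|H|\quad\text{on }\{|d|\le r\}.
\end{equation}

\begin{lem}\label{barriers}
{\rm(i)} Some $\psi\in C^\infty(\s^n)$ satisfies $m(T\psi)<-|H|$ on
$\ov{\s^n_+}$.

{\rm(ii)} Given $\delta,M>0$, there is a $C^2$ function $w>\varphi$ on
$\{d\le r\}$ such that
\begin{gather*}
w<\varphi+\delta\ \text{ on }\partial\Omega,\qquad
w>M\ \text{ on }\{d=r\},\\
m(Tw)<-|H|\ \text{ on }\{0\le d\le r\}.
\end{gather*}
\end{lem}

\begin{proof}
(i) Since $\Delta y=-ny$ and $|\nabla y|^2=1-y^2$, we have
$m(\nabla y)=-1$. As $\eps\downarrow0$,
\[
T\log(y+\eps)=\frac{\nabla y}{\sqrt{1+2\eps y+\eps^2}}\longrightarrow
\nabla y\quad\text{in }C^1(\ov{\s^n_+}).
\]
Take $\psi=\log(y+\eps)$ on $\ov{\s^n_+}$ with $\eps$ small, and extend it
smoothly.

(ii) Choose a smooth $\tilde\varphi$ with
$\varphi<\tilde\varphi<\varphi+\delta$ on $\s^n$. As $\Lambda\to\infty$,
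\[
T(\tilde\varphi+\Lambda d)=
\frac{\nabla d+\Lambda^{-1}\nabla\tilde\varphi}
{\sqrt{\Lambda^{-2}+|\nabla d+\Lambda^{-1}\nabla\tilde\varphi|^2}}
\longrightarrow\nabla d\quad\text{in }C^1(\{|d|\le r\}).
\]
By \eqref{collar}, $\tilde\varphi+\Lambda d$ has the three displayed
properties for large $\Lambda$. Fix such a $\Lambda$, and then
$\sigma\in(0,r)$ with $\Lambda\sigma<\min(\tilde\varphi-\varphi)$. Set
$w=\tilde\varphi+\Lambda\zeta d$, where $0\le\zeta\le1$ is smooth, equal to
$1$ near $\ov\Omega$, and supported in $\{d>-\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
The difference of two solutions satisfies a linear, locally uniformly
elliptic equation with no term of order zero. Uniqueness thus follows from
the strong maximum principle.

Suppose first that $\Omega\Subset\s^n_+$. Choose $a=y^{-n}$ and $f=nH/y$
near $\ov\Omega$, and smooth $g_k\to\varphi$ uniformly. By
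Lemma \ref{barriers}(i), Theorem \ref{penalty} applies with $D=\Omega$. We
obtain solutions $u_k$ with $|u_k|\le M$, and a limit $u$ which solves
\eqref{cmc} in $\Omega$.

Given $\delta>0$, take $w$ from Lemma \ref{barriers}(ii). There is $c>0$
with $w-g_k\ge c$ for large $k$. Since $Qw<f$ on $\{0\le d\le r\}$, we have
as in \eqref{large}
\[
Qw<f+ck\chi\quad\text{on }\{d\le r\}
\]
for large $k$. A positive maximum of $u_k-w$ over $\{d\le r\}$ would be
attained where $d<r$, and there $Qw\ge Qu_k\ge f+ck\chi$, which is
impossible. Hence $u\le w$ on $\{0<d\le r\}$, and
$\limsup(u-\varphi)\le\delta$ at $\partial\Omega$. Changing the signs of
$u_k$, $g_k$, $\varphi$ and $H$ gives the matching lower bound. As $\delta$
is arbitrary, $u$ takes the boundary values $\varphi$ continuously.

Now let $\Omega=\s^n_+$. By \eqref{collar}, the caps $\{d>1/j\}$ satisfy
$h>|H|$ for large $j$. Let $v_j$ solve \eqref{cmc} on these caps with
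boundary values $\varphi$. By \eqref{touch} and Lemma \ref{barriers}(i),
the functions $\pm v_j-\psi$ have no interior maximum, so $|v_j|\le M$ with
$M$ independent of $j$. By Proposition \ref{gradient} and (A), a
subsequence converges in $C^2_{\rm loc}(\s^n_+)$ to a smooth solution $u$.
With $w$ from Lemma \ref{barriers}(ii), \eqref{touch} also gives $v_j\le w$
on $\{1/j\le d\le r\}$. Thus $u\le w$ on $\{0<d\le r\}$, and we conclude as
before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} Angot P., Bruneau C.-H., Fabrie P., {\it A penalization
method to take into account obstacles in incompressible viscous flows},
Numer. Math. 81 (1999), 497--520.

\bibitem{CLL} Chen L., Lan J., Liu H., {\it Anisotropic minimal surface
equation with Dirichlet boundary condition}, arXiv:2607.17853.

\bibitem{DLR} Dajczer M., de Lira J. H., Ripoll J., {\it An interior
gradient estimate for the mean curvature equation of Killing graphs and
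applications}, arXiv:1206.2900.

\bibitem{DS} De Silva D., Spruck J., {\it Rearrangements and radial graphs
of constant mean curvature in hyperbolic space}, arXiv:0709.3327.

\bibitem{Ge} Gerhardt C., {\it On the regularity of solutions to
variational problems in $BV(\Omega)$}, Math. Z. 149 (1976), 281--286.

\bibitem{GMS} Giaquinta M., Modica G., Sou\v cek J., {\it Functionals with
linear growth in the calculus of variations. II}, Comment. Math. Univ.
Carolin. 20 (1979), 157--172.

\bibitem{GT} Gilbarg D., Trudinger N., {\it Elliptic partial differential
equations of second order}, second edition, Springer-Verlag 1983.

\bibitem{G} Giusti E., {\it Minimal surfaces and functions of bounded
variation}, Monographs in Math. 80, Birkh\"auser 1984.

\bibitem{GS} Guan B., Spruck J., {\it Hypersurfaces of constant mean
curvature in hyperbolic space with prescribed asymptotic boundary at
infinity}, Amer. J. Math. 122 (2000), 1039--1060.

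\bibitem{K} Korevaar N., {\it An easy proof of the interior gradient bound
for solutions to the prescribed mean curvature equation}, Proc. Sympos.
Pure Math. 45, Part 2 (1986), 81--89.

\bibitem{SY} Schoen R., Yau S.-T., {\it Proof of the positive mass theorem.
II}, Comm. Math. Phys. 79 (1981), 231--260.

\bibitem{Sp} Spruck J., {\it Interior gradient estimates and existence
theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl.
Math. Q. 3 (2007), 785--800.

\bibitem{T} Temam R., {\it Solutions g\'en\'eralis\'ees de certaines
\'equations du type hypersurfaces minima}, Arch. Rational Mech. Anal. 44
(1971), 121--156.

\bibitem{Z} Zhou H., {\it Generalized solutions to the Dirichlet problem of
translating mean curvature equations}, arXiv:1902.01512.

\end{thebibliography}

\end{document}
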